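\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cH{\mathcal H}
\newcommand\cG{\mathcal G}
\newcommand\cE{\mathcal E}
\newcommand\sD{\mathsf D}
\newcommand\gS{\mathfrak S}
\newcommand\gs{\mathfrak s}
\newcommand\gt{\mathfrak t}

\title{Spectral criteria and a sum rule for Gesztesy--\v Seba realizations\\ of 1--D Dirac operators with point interactions}
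\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Gesztesy--\v Seba realizations $D_{X,\alpha}$ and $D_{X,\beta}$ of the 1--D Dirac expression with point interactions on an arbitrary discrete set $X$. We give necessary and sufficient conditions for self-adjointness, for discreteness of the spectrum and for resolvent comparability in $\gS_p$, $p>1$. On the half-line we prove an exact sum rule and deduce a theorem of Killip--Simon type. In particular, square summable strengths on a separated set preserve the absolutely continuous spectrum, and this is sharp. Finally, we determine exactly when the non-relativistic limit exists. If the Schr\"odinger operator is not self-adjoint, the limit may be a self-adjoint extension, a non-self-adjoint extension, or may not exist. Two published statements are corrected along the way.
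\end{abstract}

\section{Introduction}

Point interactions provide a large supply of explicitly solvable quantum models, see \cite{AGHH}. This paper deals with the relativistic $\delta$- and $\delta'$-interactions found by Gesztesy and \v Seba \cite{GS}.

Let $\cI=(0,b)$, $b\le\infty$, and let $X=\{x_n\}_1^\infty$ satisfy $0=x_0<x_1<\dots\to b$. Put $d_n=x_n-x_{n-1}$, $d_*=\inf d_n$ and $d^*=\sup d_n$. Let $\alpha$ and $\beta$ be real sequences. Consider the expression
\[
D^c=\begin{pmatrix}c^2/2&-ic\,\frac d{dx}\\-ic\,\frac d{dx}&-c^2/2\end{pmatrix},\qquad c>0,
\]
on those $f\in W^{1,2}(\cI\setminus X)\otimes\C^2$ which vanish near $b$ and satisfy $f_2(0)=0$. The GS-realization $D_{X,\alpha}=D^c_{X,\alpha}$ is the closure in $L^2(\cI,\C^2)$ of its restriction by the conditions
\[
f_1(x_n+)=f_1(x_n-),\qquad f_2(x_n+)-f_2(x_n-)=-ic^{-1}\alpha_nf_1(x_n).
\]
The realization $D_{X,\beta}$ is obtained if instead $f_2$ is continuous and $f_1$ jumps by $ic\beta_nf_2(x_n)$. The minimal Schr\"odinger operators $H_{X,\alpha}$ and $H_{X,\beta}$ act as $-u''$, with $u'(0)=0$. For the first, $u$ is continuous and $u'$ jumps by $\alpha_nu(x_n)$. For the second, $u'$ is continuous and $u$ jumps by $\beta_nu'(x_n)$.

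Carlone, Malamud and Posilicano \cite{CMP} were the first to treat these Dirac operators systematically when $d_*=0$. They considered the following problems:
\begin{itemize}
\item[(a)] self-adjointness;
\item[(b)] discreteness of the spectrum;
\item[(c)] the essential and the absolutely continuous spectrum;
\item[(d)] resolvent comparability;
\item[(e)] the limit $c\to\infty$.
\end{itemize}
They reduced these problems to Jacobi matrices, as Kostenko and Malamud \cite{KM} had done for $H_{X,\alpha}$, and obtained sufficient conditions on $X$ and $\alpha$. The approach was extended to matrix strengths in \cite{BMP,BM}. We obtain criteria. They involve
\begin{equation}\label{A}
A(x)=\sum_{x_n<x}\alpha_n,\qquad A_n=\sum_{j<n}\alpha_j,\qquad
\omega_k(\alpha)=\min_{t\in\R}\|A-t\|_{L^2(k,k+2)},\quad k=0,1,\dots,
\end{equation}
where the oscillations $\omega_k$ are defined for $b=\infty$.

For (a) and (b) we show (Theorems \ref{sa} and \ref{disc}) that $D_{X,\alpha}$ is self-adjoint if and only if $\sum d_n(1+A_n^2)=\infty$, and that its self-adjoint extensions have discrete spectrum if and only if
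\begin{equation}\label{disc-cond}
b<\infty\qquad\text{and}\qquad\lim_{n\to\infty}(b-x_{n-1})\sum_{k=1}^nd_kA_k^2=0.
\end{equation}
For (d), the resolvent of $D_{X,\alpha}$ on $\R_+$ differs from the free one by an operator in $\gS_p$, $1<p<\infty$, exactly when $\{\omega_k\}\in l^p$ (Theorem \ref{comp}).

Our main result concerns (c). By \cite[Theorem 5.21(ii)]{CMP}, the absolutely continuous spectrum is that of the free operator if $\sum|\alpha_n|/d_{n+1}<\infty$. We prove (Theorem \ref{KS}) that
\begin{equation}\label{l2}
\sum_k\omega_k(\alpha)^2<\infty
\end{equation}
is enough. Moreover, \eqref{l2} is \emph{equivalent} to the pair of conditions
\begin{equation}\label{spec}
\sum_{E\in\sigma(D_{X,\alpha}),\ |E|<c^2/2}\Big(\frac{c^2}2-E\Big)^{3/2}<\infty,\qquad
\int_{|E|>c^2/2}\sqrt{\frac{E-c^2/2}{E+c^2/2}}\;\frac{\log\Sigma'(E)}{1+E^2}\,dE>-\infty,
\end{equation}
where $\Sigma'$ is the density of the spectral measure. For $d_*>0$, condition \eqref{l2} means $\alpha\in l^2$, and no weaker decay of $\alpha$ suffices for all such $X$ (Proposition \ref{sparse}). The two edges of the gap enter \eqref{spec} differently. At $-c^2/2$ the weight is singular and eigenvalues cannot accumulate. The proof rests on an exact sum rule (Theorem \ref{sumrule}).

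The model for this result is the work of Deift and Killip \cite{DK} and of Killip and Simon \cite{KS1,KS2}. We follow their scheme of step-by-step sum rules and semicontinuity. Distributional Schr\"odinger potentials were treated in \cite{Ry}, and massless Dirac operators in \cite{De}. The idea of following the entropy along the $x$-axis at a fixed non-real energy is due to Bessonov and Denisov \cite{BD}, who used it for measures without a gap. The closest result known to us is that of Eckhardt and Kostenko \cite{EK2}, who proved theorems of Killip--Simon type for generalized indefinite strings, including a class with a spectral gap. Their conditions are stated in terms of the coefficients of a string, and we do not use them.

As for (e), strong resolvent convergence on $\R_+$ is proved in \cite[Theorem 5.43]{CMP} when $H_{X,\alpha}$ is self-adjoint. Theorem \ref{NR} drops this hypothesis and gives criteria for both weak and strong convergence. They are expressed through the Gram matrix of the derivatives of the zero-energy solutions.

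Two statements in the literature contradict our results: the discreteness of the spectrum on $\R_+$ asserted in \cite[Proposition 5.30]{CMP} and \cite{BM}, and the absence of absolutely continuous spectrum asserted in \cite[Theorem 5.21(iii)]{CMP}. See Remark \ref{err} and Example \ref{dipole}.

Section 2 collects the tools. Problems (a), (b) and (d) are treated in Section 3, problem (c) in Section 4, and problem (e) in Section 5.

\medskip\noindent\textbf{Notations.}
$\gS_p$ denotes the Neumann--Schatten ideals, $\gS_\infty$ being the compact operators. We put $\gs_p=l^p$ for $p<\infty$ and $\gs_\infty=c_0$. Derivatives are taken off $X$. The letter $C$ denotes various positive constants.

\section{Preliminaries}

\subsection{Normalization and the Green formula}

Put $u=f_1$, $v=if_2$ and $m=c/2$. Then $c^{-1}D^c_{X,\alpha}$ turns into $\sD_{\alpha/c}$, where
\begin{equation}\label{D}
\sD_\alpha(u,v)=(-v'+mu,\ u'-mv),\qquad v(0)=0,\qquad v(x_n+)-v(x_n-)=\alpha_nu(x_n),
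\end{equation}
and $u$ is continuous. Our conditions on $\alpha$ are invariant under $\alpha\mapsto\alpha/c$, so in Sections 3 and 4 all proofs are given for $\sD_\alpha$.

The deficiency indices of $\sD_\alpha$ are equal and at most one. The domain of $\sD_\alpha^*$ consists of all $(u,v)\in W^{1,2}(\cI\setminus X)\otimes\C^2$ satisfying the conditions in \eqref{D} with continuous $u$, see \cite[Theorem 5.9(i)]{CMP}. In particular,
\begin{equation}\label{reg}
\|u\|_{W^{1,2}(\cI)}\le C(\|f\|+\|\sD_\alpha^*f\|),\qquad f=(u,v)\in\dom\sD_\alpha^*.
\end{equation}
For $f=(u,v)\in\dom\sD_\alpha^*$, $\tilde f=(\tilde u,\tilde v)\in\dom\sD_{\tilde\alpha}^*$ and $x\notin X$, integration by parts gives
\begin{equation}\label{green}
\int_0^x\big(\sD_\alpha^*f\cdot\overline{\tilde f}-f\cdot\overline{\sD_{\tilde\alpha}^*\tilde f}\,\big)
=(u\overline{\tilde v}-v\overline{\tilde u})(x)+\sum_{x_n<x}(\alpha_n-\tilde\alpha_n)u(x_n)\overline{\tilde u(x_n)}.
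\end{equation}

For $b=\infty$ we shall split $A$ as follows:
\begin{equation}\label{W}
A^\flat(x)=\int_x^{x+1}A,\qquad W_1=A-A^\flat,\qquad W_2=(A^\flat)'=A(\cdot+1)-A.
\end{equation}
Since $W_1$ and $W_2$ do not change when a constant is subtracted from $A$,
\begin{equation}\label{West}
\|W_j\|_{L^2(k,k+1)}\le2\omega_k(\alpha),\qquad j=1,2.
\end{equation}

\subsection{Weyl functions and entropy}

Let $b=\infty$. Then $\sD_\alpha$ is self-adjoint (see Theorem \ref{sa}), and the usual Weyl theory of the limit point case applies. For $z\in\C_+$ put $\zeta=z+m$. The system
\begin{equation}\label{sys}
u'=\zeta v,\qquad v'=(m-z)u,
\end{equation}
with the interface conditions on $X$, has a square integrable solution, unique up to a factor. Every solution satisfies
\begin{equation}\label{mono}
(\im v\bar u)'=-\im z\,(|u|^2+|v|^2),
\end{equation}
and $\im v\bar u$ is continuous. Hence the ratio $M(x,z)=v(x)/u(x)$, formed with the square integrable solution, is a Nevanlinna function of $z$. In $x$ it satisfies
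\begin{equation}\label{ric}
M'=m-z-\zeta M^2,\qquad M(x_n+,z)-M(x_n-,z)=\alpha_n.
\end{equation}
The measure $\Sigma$ in the integral representation of $-1/M(0,\cdot)$ is the spectral measure of $\sD_\alpha$. It corresponds to the expansion in the solutions with $(u,v)(0)=(1,0)$. In \eqref{spec} the same measure is meant, with the energy rescaled by $c$. If the $\alpha_n$ with $x_n>L$ are replaced by zero, the new function $M(0,\cdot)$ tends to the old one locally uniformly as $L\to\infty$.

For $\alpha=0$ the function $M$ equals
\[
M_0(z)=i\sqrt{\frac{z-m}{z+m}},\qquad \frac\pi2<\arg M_0<\pi,\qquad \zeta M_0^2=m-z.
\]
Its boundary values are $i|M_0(E)|$ for $|E|>m$ and $-|M_0(E)|$ for $|E|<m$. Fix $y>0$ and put
\[
\kappa=\sqrt{m^2+y^2},\qquad I_0=\im M_0(iy)=\frac y\kappa,\qquad P(E)=\frac y{\pi(E^2+y^2)}.
\]
Note that $\zeta M_0=-\kappa$ at $z=iy$.

\begin{lemma}\label{poisson}
Let $G$ be holomorphic in $\C_+$ with bounded imaginary part. Then $M_0G\in L^1(P\,dE)$ and $(M_0G)(iy)=\int_\R M_0G\,P\,dE$.
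\end{lemma}
\begin{proof}
Transfer the functions to the unit disc. By M.~Riesz's theorem, $G\in H^p$ for all $p<\infty$. The values of $M_0$ lie in a sector of opening $\pi/2$, so $M_0\in H^p$ for all $p<2$. Hence $M_0G\in H^1$.
\end{proof}

A Nevanlinna function $M$ with $\im M(iy)>0$ can be written as
\[
M(z)=\re M(iy)+\frac{\im M(iy)}y\int\frac{y^2+Ez}{E-z}\,d\mu_M(E)
\]
with a probability measure $\mu_M$ on $\R\cup\{\infty\}$. The density of $\mu_M$ is $P(E)\im M(E+i0)/\im M(iy)$. The measure $\nu:=\mu_{M_0}$ is absolutely continuous:
\[
d\nu=I_0^{-1}|M_0(E)|P(E)\,dE,\qquad |E|>m.
\]
The relative entropy of the two measures is
\begin{equation}\label{S}
S(M)=\int\log\frac{d\nu}{d\mu_M}\,d\nu=\log\frac{\im M(iy)}{I_0}+\int\log\frac{\im M_0(E+i0)}{\im M(E+i0)}\,d\nu(E).
\end{equation}
We set
\begin{equation}\label{K}
\cK(M)=S(M)+\sum_{E\in\supp\mu_M\cap(-m,m)}F(E),\qquad F(E)=\frac{2\pi}{I_0}\int_E^m|M_0(t)|P(t)\,dt.
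\end{equation}
On $(-m,m)$ the function $F$ is bounded, decreasing and comparable to $(m-E)^{3/2}$.

\begin{lemma}\label{lsc}
We have $\cK\in[0,\infty]$ and $\cK(M_0)=0$. Adding a real constant to $M$ does not change $\cK(M)$. If $M_j\to M$ locally uniformly in $\C_+$, then $\cK(M)\le\liminf\cK(M_j)$.
\end{lemma}
\begin{proof}
Jensen's inequality gives $S\ge0$. If $M_j\to M$, then $\mu_{M_j}\to\mu_M$ weakly, and relative entropy is weakly lower semicontinuous \cite[Section 5]{KS1}. Every point of $\supp\mu_M$ is a limit of points of $\supp\mu_{M_j}$, so the sum in \eqref{K} is lower semicontinuous too. The other claims are obvious.
\end{proof}

\subsection{Canonical systems}\label{can}

Let $\cH\ge0$ be a real, locally integrable $2\times2$ matrix function on $[0,b)$ with $\tr\cH>0$ a.e. Consider
\[
J\eta'=\lambda\cH\eta,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
We use the following results of de Branges \cite{dB}; see also \cite{Re} and \cite[Section 2]{EKT}.

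The limit point case holds at $b$ if and only if $\int_0^b\tr\cH=\infty$. In that case the Weyl function $q(\lambda)$, $\lambda\in\C_+$, is defined by requiring that the solution with $\eta(0)=(1,q)$ satisfy $\int\eta^*\cH\eta<\infty$. It is not affected by a change of the variable $x$, so one may assume that $\tr\cH=1$ and $b=\infty$. Every Nevanlinna function comes from exactly one such $\cH$. For such Hamiltonians, $q_j\to q$ locally uniformly if and only if $\int_0^t\cH_j\to\int_0^t\cH$ for all $t$. If $\cH=(g_{jk})$ is constant, then $q$ is the constant root $\tau$ of
\begin{equation}\label{root}
g_{11}+2g_{12}\tau+g_{22}\tau^2=0,\qquad\im\tau\ge0,
\end{equation}
with $\tau=\infty$ if $g_{22}=0$.

\section{Gesztesy--\v Seba realizations}

\subsection{Self-adjointness}

\begin{theorem}\label{sa}
The operator $D_{X,\alpha}$ is self-adjoint if and only if $\sum_nd_n(1+A_n^2)=\infty$. Otherwise $n_\pm(D_{X,\alpha})=1$.
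\end{theorem}
\begin{proof}
The series equals $b+\|A\|^2_{L^2(\cI)}$. By \eqref{green}, the function $\theta=u\overline{\tilde v}-v\overline{\tilde u}$ has a limit at $b$ for all $f,\tilde f\in\dom\sD_\alpha^*$. Self-adjointness means that this limit always vanishes. If $b=\infty$, it does, because $\theta\in L^1$.

Let $b<\infty$. By \eqref{reg}, $f\mapsto u(b)$ is continuous in the graph norm, so it vanishes on $\dom\sD_\alpha$. If $A\in L^2$, then $(1,A)$ belongs to $\dom\sD_\alpha^*\setminus\dom\sD_\alpha$.

Suppose now that $A\notin L^2$, and let $(u,v)\in\dom\sD_\alpha^*$. Assume that $u(b)\ne0$. Near $b$ the function $v/u$ has the same jumps as $A$, and its derivative $(v'u-vu')/u^2$ is integrable. Then $A-v/u$ is bounded near $b$, whence $A\in L^2$, a contradiction. So $u(b)=0$ and $|u(x)|\le(b-x)^{1/2}\|u'\|$. The same holds for $\tilde u$. Therefore $(b-x)^{-1/2}\theta\in L^2$, which forces $\theta(b)=0$.
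\end{proof}

\subsection{Discrete spectrum}

\begin{theorem}\label{disc}
\textup{(i)} If $b=\infty$, then $-c^2/2\in\sigma_{\rm ess}(D_{X,\alpha})$ for all $X$ and $\alpha$.

\textup{(ii)} The self-adjoint extensions of $D_{X,\alpha}$ have discrete spectrum if and only if \eqref{disc-cond} holds.
\end{theorem}
\begin{proof}
(i) For $\phi\in C_0^\infty(0,\infty)$ the vector $(0,\phi)$ satisfies all interface conditions, and $(\sD_\alpha+m)(0,\phi)=(-\phi',0)$. The dilations $n^{-1/2}\phi(x/n)$ give a singular Weyl sequence.

(ii) By (i) we may assume that $b<\infty$. On $[x_{n-1},x_n]$ the function $\varrho(x)=(b-x)\int_0^xA^2$ does not exceed the $n$-th term in \eqref{disc-cond}. At the midpoint it is at least a quarter of that term. So \eqref{disc-cond} means that $\varrho(b-)=0$.

Equip $\mathfrak D=\{(u,v)\in\dom\sD_\alpha^*:u(b)=0\}$ with the graph norm. It has codimension at most one in $\dom\sD_\alpha^*$. Hence discreteness is equivalent to compactness of the embedding $\mathfrak D\subset L^2(\cI,\C^2)$. For $(u,v)\in\mathfrak D$, summation by parts gives
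\begin{equation}\label{uv}
u(x)=-\int_x^bu',\qquad v(x)=\int_0^xv'-A(x)\int_x^bu'-\int_0^xAu'.
\end{equation}

\emph{Sufficiency.} Let $(Th)(x)=A(x)\int_x^bh$. For $s<b$ the operator $\chi_{(0,s)}T$ is Hilbert--Schmidt. The weighted Hardy inequality \cite{Mu} gives $\|\chi_{(s,b)}T\|^2\le4\sup_{x>s}\varrho(x)$. Hence $T$ is compact. The last two terms in \eqref{uv} are $-(T+T^*)u'$, so the embedding is compact.

\emph{Necessity.} Define $f_s=(u_s,v_s)\in\mathfrak D$ by \eqref{uv}, taking $v_s'=0$ and for $u_s'$ the $L^2$-normalized indicator function of $(s,(s+b)/2)$. As $s\to b$, we have $u_s\to0$ uniformly, and $|v_s|=|A|\sqrt{(b-s)/2}$ on $(0,s)$. Suppose that $\|v_s\|\ge\delta>0$ along a sequence $s\to b$. Then the vectors $f_s/\|v_s\|$ are bounded in $\mathfrak D$, tend to zero pointwise, and have $L^2$-norm at least one. This contradicts compactness. Thus $\varrho(s)\le2\|v_s\|^2\to0$.
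\end{proof}

\begin{example}
Let $d_n=2^{-n}$ and $\alpha_n=a^n$ with $a>1$. Then $D_{X,\alpha}$ is self-adjoint if and only if $a\ge\sqrt2$. Its self-adjoint extensions have discrete spectrum if and only if $a<2$. The tests \cite[Proposition 5.7, Theorem 5.11]{CMP} do not decide self-adjointness for any $a\in(1,2)$.
\end{example}

\begin{remark}\label{err}
(i) Theorem \ref{disc}(i) disproves the half-line discreteness statements of \cite[Proposition 5.30]{CMP} and \cite{BM}. The discrepancy comes from the even diagonal entries of the Jacobi matrix. With $s_n=(1+c^{-2}d_n^{-2})^{-1/2}$, the factorization of that matrix in \cite{CMP} gives the bounded entries $-s_n^2/d_n^2$. The discreteness test is applied to a matrix with the entries $-s_n/d_n^2$, which are unbounded when $d_n\to0$.

(ii) For $b<\infty$, Theorems \ref{sa} and \ref{disc} can also be obtained by passing to a canonical system or a string and applying the general criteria of \cite{dB,RW,EK1}. The operator $T+T^*$ belongs to the class studied in \cite{AJPR} and used in \cite{EK1}.
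\end{remark}

\subsection{Resolvent comparability}

Let $b=\infty$ and $V=W^{1,2}(\R_+)$, and let $V_0\subset V$ consist of the functions with bounded support. For a real sequence $\gamma$ put
\[
\gt_\gamma[u,w]=\sum_n\gamma_nu(x_n)\overline{w(x_n)},\qquad u,w\in V_0.
\]
If this form is bounded in $V$, we denote by $K_\gamma$ the operator in $V$ which represents it.

\begin{lemma}\label{form}
If $\{\omega_k(\gamma)\}\in l^\infty$, then $\gt_\gamma$ is bounded. For $p\in(1,\infty]$, the form is bounded with $K_\gamma\in\gS_p$ if and only if $\{\omega_k(\gamma)\}\in\gs_p$.
\end{lemma}
\begin{proof}
\emph{Sufficiency.} With \eqref{A} and \eqref{W} formed for $\gamma$,
\[
\gt_\gamma[u,w]=-\int A(u\bar w)'=-\int W_1(u'\bar w+u\bar w')+\int W_2u\bar w+A^\flat(0)u(0)\overline{w(0)}.
\]
The space $V$ embeds isometrically in $\bigoplus_kW^{1,2}(\Delta_k)$, where $\Delta_k=(k,k+1)$. By \eqref{West} it is enough to show that multiplication by $W$, acting from $W^{1,2}(\Delta_k)$ to $L^2(\Delta_k)$, has $\gS_p$-norm at most $C_p\|W\|_{L^2(\Delta_k)}$.

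We use the partition argument of Birman and Solomyak \cite{BS}. Given $j\ge1$, split $\Delta_k$ into at most $2j$ intervals of length at most $1/j$, on each of which $\int W^2\le\|W\|^2/j$. If $u$ vanishes at their endpoints, then $\|Wu\|\le j^{-1}\|W\|\,\|u'\|$. So the singular values satisfy $s_{2j+2}\le\|W\|/j$. The Sobolev inequality gives $s_1\le C\|W\|$. The claim follows because $p>1$.

\emph{Necessity.} Suppose that $\omega_k\neq0$, and let $t_k$ be the mean of $A$ over $(k,k+2)$. Put $\phi_k(x)=\omega_k^{-1}\int_k^x(A-t_k)$ on $[k,k+2]$ and $\phi_k=0$ elsewhere. Let $\chi_k$ be the piecewise linear cut-off equal to $1$ on $[k,k+2]$ and to $0$ outside $[k-1,k+3]$. Then $(K_\gamma\phi_k,\chi_k)_V=-\omega_k$. In each residue class of $k$ modulo $4$, both $\{\phi_k\}$ and $\{\chi_k\}$ are bounded orthogonal sequences in $V$. Hence $K_\gamma\in\gS_p$ implies $\{\omega_k\}\in\gs_p$.
\end{proof}

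\begin{theorem}\label{comp}
Let $b=\infty$, $p\in(1,\infty]$ and $\Delta=(D_{X,\tilde\alpha}-i)^{-1}-(D_{X,\alpha}-i)^{-1}$.

\textup{(i)} If $\{\omega_k(\alpha-\tilde\alpha)\}\in\gs_p$, then $\Delta\in\gS_p$.

\textup{(ii)} The converse holds whenever $\sup_k\omega_k(\tilde\alpha)<\infty$, in particular for $\tilde\alpha=0$.

\textup{(iii)} If $\omega_k(\alpha)\to0$, then $\sigma_{\rm ess}(D_{X,\alpha})=\R\setminus(-c^2/2,c^2/2)$.
\end{theorem}
\begin{proof}
The class of $\Delta$ does not depend on the non-real point at which the resolvents are taken, so we may work with $\sD_\alpha$. Put $\gamma=\alpha-\tilde\alpha$. Let $T_\alpha^\pm h$ be the first component of $(\sD_\alpha\mp i)^{-1}h$. By \eqref{reg}, $T^\pm_\alpha$ is bounded from $L^2(\R_+,\C^2)$ to $V$. The boundary term in \eqref{green} is integrable, so
\begin{equation}\label{Delta}
(\Delta h,\tilde h)=\sum_n\gamma_n(T_\alpha^+h)(x_n)\,\overline{(T_{\tilde\alpha}^-\tilde h)(x_n)}\qquad\text{whenever }T_\alpha^+h\in V_0.
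\end{equation}

(i) The vectors $h$ in \eqref{Delta} are dense, by the definition of $\sD_\alpha$. Hence $\Delta=(T^-_{\tilde\alpha})^*K_\gamma T^+_\alpha$, and Lemma \ref{form} applies.

(ii) Let $u\in V$ be such that the functional $w\mapsto\sum\alpha_nu(x_n)\overline{w(x_n)}$ on $V_0$ is bounded in $V$. Write it as $(\eta,w)_V$ with $\eta\in V$. Then $v=-\eta'$ satisfies $v'=-\eta$ off $X$, as well as the conditions in \eqref{D}. So $(u,v)\in\dom\sD_\alpha$. Consequently the range of $T^+_\alpha$ always contains $V_0$. By the same argument and Lemma \ref{form}, the operators $T^\pm_{\tilde\alpha}$ are surjective.

Let $\Delta\in\gS_p$. The vector $(u,v)=\Delta h$ satisfies $u'=(i+m)v$. Hence $T^+_{\tilde\alpha}-T^+_\alpha$ is compact as an operator into $V$. A compact perturbation of a surjection has closed range. Since the range of $T^+_\alpha$ is dense, $T^+_\alpha$ is surjective too. Let $U$ and $\tilde U$ be bounded right inverses of $T^+_\alpha$ and $T^-_{\tilde\alpha}$. By \eqref{Delta}, $\gt_\gamma[u,w]=(\Delta Uu,\tilde Uw)$ on $V_0$. Thus $K_\gamma=\tilde U^*\Delta U\in\gS_p$, and Lemma \ref{form} applies.

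(iii) This follows from (i) and Weyl's theorem.
\end{proof}

\begin{remark}\label{sep}
(i) We have $\omega_k(\gamma)\le\sqrt2\sum_{k<x_n<k+2}|\gamma_n|$. For $d^*<\infty$, H\"older's inequality therefore shows that the condition $\{\gamma_n/d_{n+1}\}\in\gs_p$ of \cite[Corollary 5.18]{CMP} implies ours.

(ii) If $d_*>0$, then $\{\omega_k(\gamma)\}\in\gs_p$ if and only if $\gamma\in\gs_p$. Indeed, each interval $(k,k+2)$ contains a bounded number of points of $X$. Also, each $x_n\ge1$ lies in such an interval at distance at least $1/2$ from its ends, and then $|\gamma_n|\le C\omega_k(\gamma)$.

(iii) For $p\le1$ and $\sup_k\omega_k(\tilde\alpha)<\infty$, the proof still shows that $\Delta\in\gS_p$ if and only if $K_\gamma\in\gS_p$. We have no explicit criterion in this range, nor when both sequences of oscillations are unbounded.
\end{remark}

\section{Absolutely continuous spectrum}

Throughout this section $b=\infty$.

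\subsection{The sum rule}

For $x\notin X$ put $w(x)=M(x,iy)-M_0(iy)$, $I(x)=\im M(x,iy)$, and
\begin{equation}\label{B}
B(x)=\frac{\big[\im\big((m+iy)w(x)\big)\big]^2+\kappa^2\big[\im w(x)\big]^2}{y\,I(x)}.
\end{equation}
The numerator is a positive definite quadratic form in $w$, so $B$ is comparable to $|w|^2/I$.

\begin{theorem}\label{sumrule}
For all $X$, $\alpha$ and $y>0$ the following identity holds in $[0,\infty]$:
\[
\cK(M(0,\cdot))=\int_0^\infty B(x)\,dx.
\]
\end{theorem}
\begin{proof}
(i) \emph{A differential identity.} At $z=iy$, equation \eqref{ric} reads
\begin{equation}\label{w}
w'=2\kappa w-\zeta w^2,\qquad w(x_n+)-w(x_n-)=\alpha_n.
\end{equation}
Expanding \eqref{B}, we find $IB=\im(\zeta w^2)+2\kappa I_0^{-1}(\im w)^2$. Since $I=I_0+\im w$, the imaginary part of \eqref{w} becomes
\begin{equation}\label{logI}
(\log I)'=2\kappa I_0^{-1}\im w-B.
\end{equation}
The function $I$ is continuous across $X$. Hence for all $s<t$
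\begin{equation}\label{int}
\int_s^tB=\log\frac{I(s)}{I(t)}+\frac{2\kappa}{I_0}\int_s^t\im w.
\end{equation}

(ii) \emph{One step.} Let $(s,t)\cap X=\emptyset$, and put $M_s=M(s+,\cdot)$ and $M_t=M(t-,\cdot)$. We claim that
\begin{equation}\label{step}
\cK(M_s)=\cK(M_t)+\int_s^tB.
\end{equation}
Let $h_s=M_s+M_0$ and $h_t=M_t+M_0$. These are Nevanlinna functions, so $G=\log h_t-\log h_s$ has bounded imaginary part. By \eqref{ric}, $(\log(M+M_0))'=-\zeta(M-M_0)$. Therefore
\begin{equation}\label{G}
(M_0G)(iy)=\kappa\int_s^tw.
\end{equation}
Further, every solution of \eqref{sys} on $(s,t)$ satisfies
\begin{equation}\label{line}
(v+M_0u)'=\zeta M_0\,(v+M_0u).
\end{equation}
Hence $e^G=e^{\zeta M_0(t-s)}u(s)/u(t)$. The transfer matrix $(T_{jk}(z))$ from $t$ to $s$ is entire, real on $\R$, and has determinant one. In terms of it,
\begin{equation}\label{mob}
\frac{u(s)}{u(t)}=T_{11}+T_{12}M_t,\qquad M_s=\frac{T_{21}+T_{22}M_t}{T_{11}+T_{12}M_t}.
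\end{equation}

For $|E|>m$ the number $\zeta M_0$ is purely imaginary. So \eqref{mob} gives
\begin{equation}\label{band}
\im M_t(E+i0)=e^{2\re G(E+i0)}\im M_s(E+i0)\qquad\text{for a.e. }|E|>m.
\end{equation}
By Lemma \ref{poisson}, $G\in L^1(\nu)$. Thus $S(M_s)$ and $S(M_t)$ are finite simultaneously.

Next suppose that the sum in \eqref{K} is finite for one of $M_s$, $M_t$. This function then continues meromorphically through $(-m,m)$, with finitely many poles in $(-m,E)$ for every $E<m$. By \eqref{mob} the other one is meromorphic there as well. By \eqref{line} the transfer matrix preserves the line $v+M_0u=0$, so $h_s$ and $h_t$ have the same zeros in $(-m,m)$. The zeros and poles of each of them interlace. Since $F$ is bounded and monotone, the other sum is finite too.

It remains to prove \eqref{step} when all terms are finite. Let $N_s(E)$ and $N_t(E)$ count the poles of $M_s$ and $M_t$ in $(-m,E)$, and let $Z(E)$ count the common zeros of $h_s$ and $h_t$ there. Just to the right of $-m$, the functions $M_s$ and $M_t$ are increasing, and hence bounded above as $E\downarrow-m$, whereas $M_0(E)\to-\infty$. So $h_s$ and $h_t$ are negative there. It follows that $\arg h_s(E+i0)=\pi(1-Z+N_s)$, and likewise for $h_t$. Thus
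\[
\im(M_0G)(E+i0)=\pi|M_0(E)|\,(N_s(E)-N_t(E))\qquad\text{for a.e. }|E|<m.
\]
For $|E|>m$ we have $\im(M_0G)=|M_0|\re G$. Now Lemma \ref{poisson}, \eqref{G} and \eqref{band} give
\[
\frac{2\kappa}{I_0}\int_s^t\im w=\int\log\frac{\im M_t}{\im M_s}\,d\nu+\sum_{\text{poles of }M_s}F(E)-\sum_{\text{poles of }M_t}F(E).
\]
Inserting this into \eqref{int} and comparing with \eqref{S} and \eqref{K}, we obtain \eqref{step}.

(iii) \emph{The lower bound.} At $x_n$ the function $M$ changes by a real constant, which does not affect $\cK$. Iterating \eqref{step}, we get
\begin{equation}\label{steps}
\cK(M(0,\cdot))=\cK(M(L,\cdot))+\int_0^LB,\qquad L\notin X.
\end{equation}
Since $\cK\ge0$, it follows that $\cK(M(0,\cdot))\ge\int_0^\infty B$.

(iv) \emph{The upper bound.} We may assume that $B\in L^1$. Choose $L_j\to\infty$, $L_j\notin X$, with $B(L_j)\to0$. Since $|w|^2\le CB\,(I_0+|w|)$, we have $w(L_j)\to0$. Mark with the index $j$ the objects obtained when the $\alpha_n$ with $x_n>L_j$ are replaced by zero. Then $M_j(L_j,\cdot)=M_0$. By \eqref{steps} and Lemma \ref{lsc},
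\[
\cK(M(0,\cdot))\le\liminf_j\cK(M_j(0,\cdot))=\liminf_j\int_0^{L_j}B_j.
\]
By \eqref{int},
\begin{equation}\label{diff}
\int_0^{L_j}(B_j-B)=\log\frac{I_j(0)}{I(0)}+\log\frac{I(L_j)}{I_0}+\frac{2\kappa}{I_0}\im\int_0^{L_j}(w_j-w).
\end{equation}
The first two terms on the right tend to zero.

To estimate the third, let $u_\tau$ be the first component of the solution at $z=iy$ with data $(1,\tau)$ at $L_j$. For fixed $x\le L_j$, the function $\tau\mapsto u_\tau(x)$ is affine. By \eqref{mono} it has no zero in $\C_+$. Hence
\[
|u_{\tau'}(x)/u_\tau(x)-1|\le|\tau'-\tau|/\im\tau,\qquad\tau\in\C_+.
\]
Take $\tau=M(L_j,iy)$ and $\tau'=M_0(iy)$. Then $u_{\tau'}/u_\tau$ tends to $1$ uniformly on $[0,L_j]$, and its logarithmic derivative is $\zeta(w_j-w)$. So the last integral in \eqref{diff} tends to zero, and $\cK(M(0,\cdot))\le\int_0^\infty B$.
\end{proof}

\subsection{A theorem of Killip--Simon type}

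\begin{lemma}\label{coef}
$B\in L^1(\R_+)$ if and only if $\{\omega_k(\alpha)\}\in l^2$.
\end{lemma}
\begin{proof}
\emph{Necessity.} By \eqref{logI}, the function $r=I_0/I$ satisfies the linear equation
\[
r'=(B+2\kappa)r-2\kappa.
\]
If $r>1$ at some point, then $r\to\infty$. In that case $B\ge\kappa^2(I-I_0)^2/(yI)\to\infty$, which is impossible. So $r\le1$, and therefore
\[
r(x)=2\kappa\int_x^\infty\exp\Big(-\int_x^t(B+2\kappa)\Big)dt\ge e^{-\|B\|_{L^1}}.
\]
Thus $I$ is bounded, and $w\in L^2$. By \eqref{w}, $A(x)=w(x)-w(0)-\int_0^x(2\kappa w-\zeta w^2)$. Hence
\[
\omega_k\le C\big(\|w\|_{L^2(k,k+2)}+\|w\|^2_{L^2(k,k+2)}\big),
\]
and the right-hand side is in $l^2$.

\emph{Sufficiency.} By \eqref{West}, $W_1,W_2\in L^2$. The function $\tilde w=W_1+\xi$ solves \eqref{w} on $(L,\infty)$ provided that
\[
\xi(x)=-\int_x^\infty e^{-2\kappa(t-x)}\big[W_2+2\kappa W_1-\zeta(W_1+\xi)^2\big](t)\,dt.
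\]
The integral operator here maps both $L^1$ and $L^2$ boundedly into $L^2\cap L^\infty$. For large $L$ the norms of $W_1$ and $W_2$ in $L^2(L,\infty)$ are small. The right-hand side is then a contraction of a small ball in $L^2(L,\infty)$, and its fixed point satisfies $\|\xi\|_\infty\le I_0/2$.

Put $u=\exp\big(\zeta\int_L^x(M_0+\tilde w)\big)$ and $v=(M_0+\tilde w)u$. This is a solution of \eqref{sys} with the interface conditions. It is square integrable, because $|u|=\exp(-\kappa x+O(\sqrt x))$ and $\tilde w\in L^2$. Hence $\tilde w=w$. Since $W_1$ is real, $I\ge I_0/2$ on $(L,\infty)$, and so $B\le C|w|^2$ there. On $(0,L)$ the function $B$ is bounded.
\end{proof}

\begin{theorem}\label{KS}
For a GS-realization $D_{X,\alpha}$ on $\R_+$ the following are equivalent:

\textup{(i)} $\sum_k\omega_k(\alpha)^2<\infty$;

\textup{(ii)} $(D_{X,\alpha}-i)^{-1}-(D_{X,0}-i)^{-1}\in\gS_2$;

\textup{(iii)} both conditions \eqref{spec} hold.

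\noindent In this case the absolutely continuous part of $D_{X,\alpha}$ is unitarily equivalent to $D_{X,0}$. In particular,
\[
\sigma_{\rm ac}(D_{X,\alpha})=\R\setminus(-c^2/2,c^2/2).
\]
If $d_*>0$, then each of the conditions is equivalent to $\alpha\in l^2$.
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) is contained in Theorem \ref{comp}. By Theorem \ref{sumrule} and Lemma \ref{coef}, (i) holds if and only if $\cK(M)<\infty$, where $M=M(0,\cdot)$.

This is in turn equivalent to $\cK(-1/M)<\infty$. Indeed, $\im(-1/M)=|M|^{-2}\im M$, and $\log|M|\in L^1(\nu)$ by Lemma \ref{poisson}. Moreover, $M$ and $-1/M$ are meromorphic on $(-m,m)$ simultaneously, and their poles interlace. Finally, $\log\im M_0\in L^1(\nu)$ and $F(E)$ is comparable to $(m-E)^{3/2}$. So $\cK(-1/M)<\infty$ is condition (iii).

By (iii), $\Sigma'>0$ a.e. outside the gap, and the spectrum inside the gap is countable. Both operators have simple spectrum, so the unitary equivalence follows. The last claim is Remark \ref{sep}(ii).
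\end{proof}

\begin{example}\label{dipole}
Let $d_{2j-1}=1$, $d_{2j}=j^{-4}$ and $\alpha_{2j-1}=-\alpha_{2j}=j$. Then $\|A\|_{L^2}^2=\sum j^{-2}<\infty$, so Theorem \ref{KS} applies, although $|\alpha_n|\to\infty$. Here $|\alpha_n|/d_{n+1}\to\infty$. Thus \cite[Theorem 5.21(iii)]{CMP}, which predicts purely singular spectrum, fails when $d_*=0$.
\end{example}

\subsection{Singular spectrum}

The next statement shows that $l^2$ is the exact threshold. Its proof adapts Pearson's sparse construction \cite{Pe} and the Fatou argument of Last and Simon \cite{LS}.

\begin{proposition}\label{sparse}
For every $\alpha\in c_0\setminus l^2$ there is a set $X$ with $d_*\ge1$ such that $\sigma_{\rm ac}(D_{X,\alpha})=\emptyset$.
\end{proposition}
\begin{proof}
For $|E|>m$ let $(u,v)$ be the solution with data $(1,0)$ at $0$. Put $k_1=|M_0(E)|$, $k=(E+m)k_1$ and $\xi=u+iv/k_1$. Off $X$ we have $\xi'=-ik\xi$. So $|\xi|$ has a constant value $r_n(E)$ on $(x_n,x_{n+1})$, and
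\[
r_n=r_{n-1}\,\rho\big(\alpha_n/k_1,\ \theta_{n-1}-kd_n\big),\qquad\rho(t,\theta)=|e^{i\theta}+it\cos\theta|,
\]
where $\theta_{n-1}=\arg\xi(x_{n-1}+)$. The map $\xi\mapsto\xi+it\re\xi$ preserves area, so the mean of $\rho^{-2}$ over $\theta$ is $1$. Hence the mean $g(t)$ of $\rho^{-1}$ equals $1$ minus one half of the mean of $(\rho^{-1}-1)^2$. It follows that $g(t)<1$ for $t\ne0$, and $g(t)=1-t^2/16+O(t^3)$.

Let $\cE\subset\{|E|>m\}$ be a finite union of compact intervals. Since $k'(E)\neq0$, the Riemann--Lebesgue lemma gives
\[
\int_\cE r_n^{-1}\,dE\longrightarrow\int_\cE r_{n-1}^{-1}\,g(\alpha_n/k_1)\,dE\qquad\text{as }d_n\to\infty.
\]
Thus $d_n\ge1$ can be chosen so that $\int_\cE r_n^{-1}\le(1-\delta\alpha_n^2)\int_\cE r_{n-1}^{-1}$, where $\delta=\delta(\cE)>0$. Because $\alpha\notin l^2$, finitely many such steps make the integral as small as we please. Let $\cE_j$ increase to $\{|E|>m\}$. We obtain $X$ and indices $n_j$ with $\int_{\cE_j}r_{n_j}^{-1}<2^{-j}$. Then $r_{n_j}\to\infty$ Lebesgue almost everywhere.

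On the other hand, \eqref{reg} gives $|f_1(x)|\le C\|(\sD_\alpha-i)f\|$ for $f\in\dom\sD_\alpha$, uniformly in $x$. In the spectral representation this means that
\[
\int u(x,E)^2(1+E^2)^{-1}\,d\Sigma(E)\le C^2.
\]
Integrating over $x\in(x_n,x_n+1)$, we get $\sup_n\int_\cE r_n^2\,d\Sigma<\infty$ for every $\cE$. By Fatou's lemma, $\liminf_jr_{n_j}<\infty$ for $\Sigma$-a.e. $|E|>m$. So $\Sigma$ is singular there. Inside the gap the spectrum is discrete, by Theorem \ref{comp}(iii) and Remark \ref{sep}(ii).
\end{proof}

\begin{remark}
Interchanging $u$ and $v$ shows that $-D_{X,\beta}$ is unitarily equivalent to the realization with $\alpha=c^2\beta$ and the boundary condition $f_1(0)=0$, cf.\ \cite[Proposition 5.38]{CMP}. On $\R_+$ the Weyl function of the latter is $M(0,\cdot)$, and a change of the condition at $0$ is a rank one perturbation of the resolvent. Hence the results of Sections 3 and 4 hold for $D_{X,\beta}$, with $\alpha$ replaced by $c^2\beta$ and $E$ by $-E$.
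\end{remark}

\section{Non-relativistic limit}

Let $b\le\infty$. Let $\varphi_1$ and $\varphi_2$ be the piecewise linear functions which satisfy the interface conditions of $H_{X,\alpha}$, with $(\varphi_1,\varphi_1')(0)=(1,0)$ and $(\varphi_2,\varphi_2')(0)=(0,1)$. Put
\[
\Phi(x)=\Big(\int_0^x\varphi_j\varphi_k\Big)_{j,k=1}^2,\qquad
\Psi(x)=\Big(\int_0^x\varphi_j'\varphi_k'\Big)_{j,k=1}^2,\qquad
\cG(x)=\frac{\Psi(x)}{\tr\Psi(x)}\quad(x>0).
\]
By the Weyl alternative \cite{BSW}, $H_{X,\alpha}$ is self-adjoint if and only if $\ell:=\tr\Phi(b)=\infty$. If $\ell<\infty$ and $\im\tau\ge0$, we denote by $H_\tau$ the restriction of $H_{X,\alpha}^*$ by the condition
\[
\lim_{x\to b}(\varphi u'-\varphi'u)(x)=0,\qquad\varphi=\varphi_1+\tau\varphi_2.
\]
For $\tau=\infty$ we take $\varphi=\varphi_2$. The operator $H_\tau$ is $m$-accumulative, and it is symmetric if and only if $\tau\in\R\cup\{\infty\}$. Finally, put
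\[
R_c(\lambda)=(D^c_{X,\alpha}-c^2/2-\lambda)^{-1},\qquad\lambda\in\C_+.
\]

\begin{theorem}\label{NR}
\textup{(i)} If $H_{X,\alpha}$ is self-adjoint, then so is every $D^c_{X,\alpha}$, and
\[
R_c(\lambda)\to(H_{X,\alpha}-\lambda)^{-1}\otimes\diag(1,0)\qquad\text{strongly as }c\to\infty.
\]

\textup{(ii)} Let the operators $D^c_{X,\alpha}$ be self-adjoint, and let $H_{X,\alpha}$ be non-self-adjoint. Then $R_c(\lambda)$ converges weakly for all $\lambda\in\C_+$ if and only if the limit $\cG(b)=\lim_{x\to b}\cG(x)$ exists. In that case $R_c(\lambda)$ tends to $(H_\tau-\lambda)^{-1}\otimes\diag(1,0)$, where $\tau$ is given by \eqref{root} with $(g_{jk})=\cG(b)$.

\textup{(iii)} The convergence in \textup{(ii)} is strong if and only if $\det\cG(b)=0$, that is, if and only if $H_\tau$ is self-adjoint.

\textup{(iv)} The operators $D^c_{X,\beta}$ and $H_{X,\beta}$ are self-adjoint simultaneously, and in that case \textup{(i)} holds for them.
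\end{theorem}
\begin{proof}
\emph{Step 1: reduction to a canonical system.} Put $\varepsilon=c^{-2}$, $u=f_1$ and $w=icf_2$. The equation $D^cf=(c^2/2+\lambda)f$ becomes
\begin{equation}\label{eps}
u'=(1+\varepsilon\lambda)w,\qquad w'=-\lambda u,\qquad w(x_n+)-w(x_n-)=\alpha_nu(x_n).
\end{equation}
For $\varepsilon=0$ this is the Schr\"odinger equation. Let
\[
Y=\begin{pmatrix}\varphi_1&\varphi_2\\\varphi_1'&\varphi_2'\end{pmatrix},\qquad\binom uw=Y\eta.
\]
Then $\eta$ is continuous. Since $Y^\top JY=J$, it satisfies
\[
J\eta'=\lambda\cH_\varepsilon\eta,\qquad\cH_\varepsilon=Y^\top\diag(1,\varepsilon)Y=\Phi'+\varepsilon\Psi'.
\]
Moreover, $\int\eta^*\cH_\varepsilon\eta=\|f\|^2$. Hence $D^c_{X,\alpha}$ is self-adjoint if and only if $\ell+\varepsilon\tr\Psi(b)=\infty$. This proves the first claim in (i). From now on we assume that this condition holds, and denote by $q_\varepsilon$ the Weyl function of $\cH_\varepsilon$.

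\emph{Step 2: weak convergence.} Let $(u_1,w_1)$ and $(u_2,w_2)$ solve \eqref{eps} with data $(1,0)$ and $(0,1)$ at $0$. As $\varepsilon\to0$ they converge, locally uniformly on $[0,b)$, to the corresponding solutions with $\varepsilon=0$. For small $\varepsilon$,
\[
\im q_\varepsilon\ge\im\lambda\int_0^{x_1}|u_1+q_\varepsilon u_2|^2\ge\delta(1+|q_\varepsilon|^2)
\]
with some $\delta=\delta(\lambda)>0$. So $q_\varepsilon(\lambda)$ stays in a compact subset of $\C_+$. In the coordinates $(f_1,if_2)$, the kernel of $R_c(\lambda)$ is symmetric, and for $x<x'$ it equals
\[
-\frac1{q_\varepsilon}\binom{u_1}{w_1/c}(x)\ \big(u_1+q_\varepsilon u_2,\ (w_1+q_\varepsilon w_2)/c\big)(x').
\]
Also $\|R_c(\lambda)\|\le1/\im\lambda$. Testing on functions supported in compact subsets of $[0,b)$, we see that $R_c(\lambda)$ converges weakly if and only if $q_\varepsilon(\lambda)$ converges. The limit is then $R\otimes\diag(1,0)$, where $R$ has the Schr\"odinger Green kernel formed with $\lim q_\varepsilon(\lambda)$. By Vitali's theorem, convergence of $q_\varepsilon(\lambda)$ for all $\lambda\in\C_+$ is locally uniform.

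\emph{Step 3: the limit of $q_\varepsilon$.} Define $x_\varepsilon(t)$ by $\tr(\Phi+\varepsilon\Psi)(x_\varepsilon)=t$. The trace normed form of $\cH_\varepsilon$ has the primitive
\[
N_\varepsilon(t)=\Phi(x_\varepsilon)+\varepsilon\Psi(x_\varepsilon)=\Phi(x_\varepsilon)+\big(t-\tr\Phi(x_\varepsilon)\big)\,\cG(x_\varepsilon).
\]
By Section \ref{can}, $q_\varepsilon$ converges if and only if $N_\varepsilon(t)$ converges for all $t$.

For $t<\ell$ we have $x_\varepsilon(t)\to x_0(t)<b$ and $N_\varepsilon(t)\to\Phi(x_0(t))$. So if $\ell=\infty$, then $q_\varepsilon$ tends to the Weyl function of $\cH_0$, and $R=(H_{X,\alpha}-\lambda)^{-1}$.

Let $\ell<\infty$. For $t\ge\ell$ the point $x_\varepsilon(t)$ depends continuously on $\varepsilon$ and tends to $b$. Therefore $N_\varepsilon(t)$ converges for all $t$ if and only if $\cG(b)$ exists, and for $t\ge\ell$ its limit is $\Phi(b)+(t-\ell)\cG(b)$. The limiting Hamiltonian is thus $\cH_0$ on $(0,b)$, followed by the constant $\cG(b)$ on a half-line. Its Weyl solution is singled out by the condition $\eta_2(b)=\tau\eta_1(b)$. Since $\eta_1=\varphi_2'u-\varphi_2u'$ and $\eta_2=\varphi_1u'-\varphi_1'u$, this is the boundary condition of $H_\tau$. Hence $R=(H_\tau-\lambda)^{-1}$, which proves (ii).

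\emph{Step 4: strong convergence.} Write $R=(\tilde H-\lambda)^{-1}$, and let $u=Rg_1$ for $g=(g_1,g_2)$. Weak convergence gives
\[
\im\lambda\,\|R_cg\|^2=\im(R_cg,g)\longrightarrow\im(u,g_1)=\im\lambda\,\|u\|^2+\im(u,\tilde Hu).
\]
A weakly convergent family converges strongly exactly when the norms converge to the norm of the limit. So the convergence is strong if and only if $\tilde H$ is symmetric. By \eqref{root}, $\tau\in\R\cup\{\infty\}$ if and only if $\det\cG(b)=0$. This proves (i) and (iii).

\emph{Step 5: the operators $D^c_{X,\beta}$.} Now $w$ is continuous in \eqref{eps}, and $u$ jumps by $\beta_nw(x_n)$. Steps 1--4 apply with $\varphi_1=1$ and $\varphi_2(x)=x+\sum_{x_n<x}\beta_n$. Here $\tr\Psi(b)=b\le\ell$, so $\ell+\varepsilon\tr\Psi(b)=\infty$ if and only if $\ell=\infty$. This gives (iv).
\end{proof}

All three possibilities in (ii) and (iii) occur on $\R_+$. The following family is modelled on an example of Shubin Christ and Stolz \cite{SS}.

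\begin{example}
Choose numbers $1\le t_n\le2n^{1/4}$ for odd $n$. Put $p_n=(n+1)^{-1/2}$ for even $n\ge0$, and $p_n=t_n(n+1)^{-1/2}$ for odd $n$. Let
\[
d_n=p_{n-1}p_n,\qquad\alpha_n=-\frac1{d_n}-\frac1{d_{n+1}}.
\]
Then $b=\infty$, so every $D^c_{X,\alpha}$ is self-adjoint. For a piecewise linear function $\psi$, the interface conditions read $\psi(x_{n+1})/p_{n+1}=-\psi(x_{n-1})/p_{n-1}$. A basis of solutions is therefore given by
\[
\psi_1(x_n)=p_n\cos\frac{\pi n}2,\qquad\psi_2(x_n)=p_n\sin\frac{\pi n}2.
\]
Both are in $L^2$, because $d_n(p_{n-1}^2+p_n^2)=O(n^{-5/4})$. Hence $H_{X,\alpha}$ is not self-adjoint.

For odd $n$, the Gram matrix of $\psi_1'$ and $\psi_2'$ on $(x_{n-1},x_{n+1})$ is
\[
\diag\Big(\frac{p_{n-1}+p_{n+1}}{p_n},\ \frac{p_n}{p_{n-1}}+\frac{p_n}{p_{n+1}}\Big)=(2+o(1))\diag(t_n^{-1},t_n).
\]
The existence and the rank of $\cG(b)$ do not depend on the basis of solutions. Thus:
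\begin{itemize}
\item[(i)] for $t_n=n^{1/4}$, the resolvents converge strongly, and the limit is given by a self-adjoint extension of $H_{X,\alpha}$;
\item[(ii)] for $t_n=1$, they converge weakly but not strongly, and the limit is given by a non-self-adjoint extension;
\item[(iii)] if $t_n$ takes the values $1$ and $2$ on alternating blocks of sufficiently fast growing length, then there is no weak limit for some $\lambda\in\C_+$.
\end{itemize}
So self-adjointness of $H_{X,\alpha}$ is not necessary for the existence of the non-relativistic limit, but it cannot simply be omitted.
\end{example}

\end{document}
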